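\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\begin{center}
{\large {\bf \sc{Exact selection rules for the final-state interactions in $B\to\chi_{c0}K^{*}$ and other $B$ decays to charmonium}}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this article, we prove that the rescatterings $D^{(*)}\bar D_s^{(*)}\to\chi_{c0}\bar K^*$ give no contribution to $B$ decays in the $SU(3)$ limit, to all orders in the strong interaction and for any charm quark mass. The cause is a generalized $G$-parity; heavy quark spin symmetry is neither necessary nor sufficient. We classify all decays to a charmonium and a $K$ or $K^*$, and find the same zero in $B\to h_cK$, $\psi_2(3823)K$ and in definite polarization amplitudes of $B\to\chi_{c1,2}K^*$. In $B_s\to\chi_{c0}\phi$ it holds at the physical quark masses. With factorized weak vertices in the heavy quark limit, the $D\bar D_s^*$ and $D^*\bar D_s$ contributions to $B\to\chi_{c0,2}K$ also cancel. We determine which excited meson pairs escape the rule, and estimate the $SU(3)$ breaking.
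\end{abstract}

\section{Introduction}

The Babar collaboration measured $Br(B^0\to\chi_{c0}K^{*0})=(1.7\pm0.3\pm0.2)\times10^{-4}$ \cite{BABAR}, although the factorizable amplitude of this decay vanishes. Other modes forbidden in naive factorization have also been seen, with $Br(B^+\to\chi_{c0}K^+)\approx1.5\times10^{-4}$, $Br(B^+\to h_cK^+)=(3.7\pm1.2)\times10^{-5}$ and $Br(B^+\to\chi_{c2}K^+)=(1.1\pm0.4)\times10^{-5}$ \cite{PDG}. At the quark level, such decays are attributed to spectator scattering and color-octet production \cite{ChenLi,Beneke,Rui}.

At the hadron level, the usual mechanism is the color-allowed decay $\bar B\to D^{(*)}\bar D_s^{(*)}$ followed by rescattering. Colangelo, De Fazio and Pham reproduced the $\chi_{c0}K$ rate in this way \cite{CDP1}, and predicted $Br(B^-\to h_cK^-)=(2-12)\times10^{-4}$ \cite{CDP2}, well above the later measurement. The same triangle diagrams have been applied to the $D$-wave charmonia \cite{Xu}, the $\chi_{c0}(2P)$ \cite{Duan}, and recently to other excited charmonia \cite{Yuan,Yu}. In Ref.\cite{Wang}, Wang found that the eight one-meson-exchange diagrams for $B\to\chi_{c0}K^*$ add up to zero in the $SU(3)$ limit, and ascribed this to heavy quark symmetry. That calculation does not tell us whether the zero survives other exchanges or multiple scattering, or which other decays share it. The $SU(3)$ breaking remainder was not evaluated.

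We answer these questions with the product of charge conjugation and a flavor interchange. The tool is an old one, a variant of $G$-parity \cite{LeeYang} and of the CPS symmetry \cite{CPS}. The closest application is due to Cheng, Chua and Soni \cite{CCS}, who explained by CPS symmetry a large cancellation between the $D\bar D_s^*$ and $D^*\bar D_s$ contributions to $B\to\phi K^*$. Such a cancellation needs a relation between two weak amplitudes. Our main rule needs none, since each intermediate state decouples separately. Our second rule is the charmonium counterpart of the cancellation in Ref.\cite{CCS}, and rests on the property that makes $B_s\to D_s^{(*)}\bar D_s^{(*)}$ mostly CP-even \cite{Aleksan}. To our knowledge, neither rule has been stated for the decays to charmonium.

The article is organized in the following way: we derive the selection rules in Section 2; we evaluate the $SU(3)$ breaking and discuss the consequences in Section 3; and we conclude in Section 4.

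\section{Selection rules for the final-state rescattering effects in the decays $B\to XK$ and $B\to XK^*$}

Let $X$ be any charmonium and let $\bar B=b\bar q$, with $q=u$ or $d$. The dominant part of the weak Hamiltonian is
\begin{equation}
H_w=\frac{G_F}{\sqrt2}V_{cb}V_{cs}^*\left[C_1(\bar sb)_{V-A}(\bar cc)_{V-A}+C_2(\bar cb)_{V-A}(\bar sc)_{V-A}\right]+h.c.\,.
\end{equation}
For the main rule, we only use that the decay products have total angular momentum $J=0$ and the flavor of $s\bar q$. The contribution of a set of intermediate states $n$ to the decay $\bar B\to f$ is defined by unitarity and the dispersion relation \cite{CCS},
\begin{eqnarray}
\textbf{Abs}_f(s)&=&\frac12\sum_n\langle f|\mathcal T^\dagger|n\rangle\langle n|H_w|\bar B\rangle\,,\nonumber\\
\textbf{Dis}_f(M_B^2)&=&\frac1\pi\textbf{P}\int ds\,\frac{\textbf{Abs}_f(s)}{s-M_B^2}\,,\label{abs}
\end{eqnarray}
where the sum includes the phase space at the total energy $\sqrt s$. Here $1+i\mathcal T$ is the exact strong $S$-matrix, and electromagnetism is neglected. Subtraction constants and contact terms have no cut from the states $n$, and are not counted as rescattering through them.

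Let $C$ be charge conjugation and let $W$ interchange the quark fields $q$ and $s$. The unitary operator $\mathcal G=CW$ satisfies
\begin{equation}
\mathcal G^2=1\,,\qquad \mathcal G\,H_{\rm QCD}(m_q,m_s)\,\mathcal G^{-1}=H_{\rm QCD}(m_s,m_q)\,.\label{G}
\end{equation}
It leaves momenta and spins unchanged. It maps the flavor $s\bar q$ to itself, and on these states it commutes with the parity $P$. For $m_s=m_q$, the decay products therefore fall into four sectors,
\begin{equation}
J^{P\mathcal G}=0^{++}\,,\quad0^{--}\,,\quad0^{-+}\,,\quad0^{+-}\,,
\end{equation}
and neither $\mathcal T$ nor $\mathcal T^\dagger$ connects different sectors. We assume $m_s=m_q$ unless stated otherwise.

We first classify the intermediate states. For a $c\bar q$ meson $a$ with spin $j_a$ and parity $P_a$, we define the $s\bar c$ meson $\tilde a=\mathcal Ga$, which has the same mass, spin and parity. For example, $\tilde D=\bar D_s$ and $\tilde D^*=\bar D_s^*$ up to phases. In a two-meson state with $J=0$, the total spin must equal the orbital angular momentum $L$. A complete basis is
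\begin{eqnarray}
|a\tilde b;L\rangle&=&\sum_{\mu,\mu_a,\mu_b}\langle L\,\mu,L\,{-\mu}|0\,0\rangle\langle j_a\,\mu_a,j_b\,\mu_b|L\,{-\mu}\rangle\nonumber\\
&&\times\int d\Omega\,Y_{L\mu}(\vec n)\,|a(p\vec n,\mu_a)\,\tilde b(-p\vec n,\mu_b)\rangle\,,
\end{eqnarray}
where $|j_a-j_b|\le L\le j_a+j_b$. The $\mu_a$ and $\mu_b$ are canonical spin projections, so no nonrelativistic approximation is made.

The operator $\mathcal G$ turns the ket under the integral into $|b(-p\vec n,\mu_b)\,\tilde a(p\vec n,\mu_a)\rangle$. The substitution $\vec n\to-\vec n$ gives a factor $(-1)^L$. Interchanging the two spins in the Clebsch-Gordan coefficient gives $(-1)^{j_a+j_b-L}$. Hence
\begin{equation}
\mathcal G|a\tilde b;L\rangle=(-1)^{j_a+j_b}|b\tilde a;L\rangle\,,\qquad P|a\tilde b;L\rangle=P_aP_b(-1)^L|a\tilde b;L\rangle\,.\label{pair}
\end{equation}
The ground-state mesons form six states with $J=0$, which Eq.(\ref{pair}) distributes as follows,
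\begin{eqnarray}
0^{++}&:&|D\tilde D;0\rangle\,,\quad|D^*\tilde D^*;0\rangle\,,\quad|D^*\tilde D^*;2\rangle\,,\nonumber\\
0^{--}&:&\left(|D\tilde D^*;1\rangle+|D^*\tilde D;1\rangle\right)/\sqrt2\,,\nonumber\\
0^{-+}&:&\left(|D\tilde D^*;1\rangle-|D^*\tilde D;1\rangle\right)/\sqrt2\,,\quad|D^*\tilde D^*;1\rangle\,,\nonumber\\
0^{+-}&:&\mbox{none}\,.\label{six}
\end{eqnarray}

Next we classify the final states. A charmonium is created by an operator without light quark fields, so $\mathcal G|X\rangle=C_X|X\rangle$. The $\bar K$ and $\bar K^*$ are created by $\bar si\gamma_5q$ and $\bar s\gamma_\mu q$, which are even and odd under $\mathcal G$ respectively. Thus
\begin{eqnarray}
X\bar K&:&\mathcal G=+C_X\,,\quad P=-P_X(-1)^{j_X}\,,\nonumber\\
X\bar K^*&:&\mathcal G=-C_X\,,\quad P=-P_X(-1)^L\,,\quad|j_X-1|\le L\le j_X+1\,.\label{final}
\end{eqnarray}
In the second line, $L=j_X$ is the perpendicular amplitude ($\perp$), while $L=j_X\pm1$ span the longitudinal and parallel ones ($0,\parallel$). The results are listed in Table 1. Radial excitations follow the row with the same $J^{PC}$.

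\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
$X$&$J^{PC}$&$X\bar K$&$X\bar K^*\ (0,\parallel)$&$X\bar K^*\ (\perp)$\\\hline
$\eta_c$&$0^{-+}$&$0^{++}$&$0^{--}$&\\
$J/\psi$&$1^{--}$&$0^{--}$&$0^{++}$&$0^{-+}$\\
$\chi_{c0}$&$0^{++}$&$0^{-+}$&$\boxed{0^{+-}}$&\\
$\chi_{c1}$&$1^{++}$&$0^{++}$&$0^{--}$&$\boxed{0^{+-}}$\\
$\chi_{c2}$&$2^{++}$&$0^{-+}$&$\boxed{0^{+-}}$&$0^{--}$\\
$h_c$&$1^{+-}$&$\boxed{0^{+-}}$&$0^{-+}$&$0^{++}$\\
$\psi_2$&$2^{--}$&$\boxed{0^{+-}}$&$0^{-+}$&$0^{++}$\\
$\eta_{c2}$&$2^{-+}$&$0^{++}$&$0^{--}$&$\boxed{0^{+-}}$\\
$\psi_3$&$3^{--}$&$0^{--}$&$0^{++}$&$0^{-+}$\\\hline
\end{tabular}
\caption{The sectors $0^{P\mathcal G}$ of the final states. The boxed ones cannot be reached from $D^{(*)}\bar D_s^{(*)}$. For $j_X=0$, the $\bar K^*$ is longitudinal.}
\end{table}

Comparing Eq.(\ref{six}) with Eq.(\ref{final}), we obtain the main rule. {\it For $m_s=m_q$, any charm quark mass and any energy,}
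\begin{equation}
\langle f|\mathcal T|D^{(*)}\bar D_s^{(*)};J=0\rangle=0\qquad\mbox{\it for every }f\mbox{\it\ in the sector }0^{+-}\,,\label{rule1}
\end{equation}
{\it and likewise for $\mathcal T^\dagger$. The ground-state contributions to $\textbf{Abs}_f$ and $\textbf{Dis}_f$ vanish one by one, whatever the weak amplitudes are.} The cancellation in Ref.\cite{Wang} is the one-meson-exchange approximation to Eq.(\ref{rule1}) for $f=\chi_{c0}\bar K^*$.

The rule has three immediate extensions. Firstly, the $K^*$ need not be narrow. For $q=d$, the operator $\mathcal G$ interchanges $K^-$ and $\pi^+$, so a $K^-\pi^+$ pair in the partial wave $\ell$ has $\mathcal G=(-1)^\ell$. In a $J=0$ state $\chi_{c0}K^-\pi^+$, the $\chi_{c0}$ also has orbital angular momentum $\ell$, so $P=+1$. Therefore Eq.(\ref{rule1}) holds for all odd $\ell$ at every $K\pi$ invariant mass.

Secondly, for unequal quark masses, Eq.(\ref{G}) relates the two theories with the masses interchanged. Parity allows only the three states $n$ in the first line of Eq.(\ref{six}) to reach a boxed state $f$. With the phases fixed by the interpolating operators, we have
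\begin{equation}
\mathcal T_{fn}(m_q,m_s)=-\mathcal T_{fn}(m_s,m_q)\,.\label{odd}
\end{equation}
An expansion at fixed $m_s+m_q$ thus contains only odd powers of $m_s-m_q$.

Thirdly, if the spectator is an $\bar s$ quark, the derivation goes through with $W=1$ and $\mathcal G=C$, and no flavor symmetry is required. {\it Ground-state rescattering does not contribute to $B_s\to\chi_{c0}\phi$, $h_c\eta$ and $h_c\eta'$ at the physical quark masses.} For the transition $b\to c\bar cd$, the same is true of $B^0\to\chi_{c0}\rho^0$, $\chi_{c0}\omega$ and $h_c\pi^0$, while $B^+\to\chi_{c0}\rho^+$ and $h_c\pi^+$ require only isospin symmetry.

We now turn to the sector $0^{-+}$, where we need the weak vertex. We take it in the factorization approximation and at leading order in the heavy quark expansion, as in Refs.\cite{CDP1,CDP2,Xu}. Let the $D^{(*)}$ and $\bar D_s^{(*)}$ move along $\vec n$ and $-\vec n$ with four-velocities $v_1$ and $v_2$. We label the states of the first doublet by the spin projections $(\sigma,\rho)$ on $\vec n$ of the heavy quark and of the light degrees of freedom. The states $(\sigma',\rho')$ of the second doublet are defined as their images under $\mathcal G$. Since $P$ reverses both momenta and $\mathcal G$ interchanges the doublets,
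\begin{equation}
\mathcal GP\,|\vec n;\sigma\rho;\sigma'\rho'\rangle=|\vec n;\sigma'\rho';\sigma\rho\rangle\,.\label{GP}
\end{equation}

Heavy quark spin symmetry \cite{Neubert} gives the product of the two currents the form
\begin{equation}
\left[\bar u(v_1,\sigma)\gamma^\mu(1-\gamma_5)\Xi_\rho\right]\left[\bar u(v_2,\rho')\gamma_\mu(1-\gamma_5)v(v_2,\sigma')\right]\,,
\end{equation}
where the spinor $\Xi_\rho$ contains the structure of the $\bar B$ meson. By the Fierz identity $(\bar\sigma^\mu)_{\alpha\gamma}(\bar\sigma_\mu)_{\beta\delta}=2\epsilon_{\alpha\beta}\epsilon_{\gamma\delta}$, this product is proportional to $\epsilon_{\alpha\beta}u^*_{L\alpha}(v_1,\sigma)u^*_{L\beta}(v_2,\rho')$. A boost along $\pm\vec n$ only rescales a left-handed spinor with definite spin along $\vec n$. So the amplitude vanishes unless $\rho'=-\sigma$.

For mesons of zero helicity, we also have $\rho=-\sigma$ and $\sigma'=-\rho'$. Hence $(\sigma',\rho')=(\sigma,\rho)$, and by Eq.(\ref{GP}) the zero-helicity part of the produced state has $\mathcal GP=+1$. The first $0^{-+}$ state in Eq.(\ref{six}) has zero helicities and $\mathcal GP=-1$, so it is not produced.

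This is the second rule. {\it For $m_s=m_q$ and factorized heavy quark vertices, the $D\bar D_s^*$ and $D^*\bar D_s$ contributions to every $0^{-+}$ final state cancel, to all orders in the rescattering. Only the perpendicular $D^*\bar D_s^*$ amplitude remains.} It covers $\chi_{c0}\bar K$ and $\chi_{c2}\bar K$.

We can also bound the weight of the remaining amplitude. With $v$ the velocity of the $\bar B$ and $w=v\cdot v_1=M_B/(2M_D)$, the $\bar B\to D$ and $\bar B\to D^*$ currents are, up to a common factor and phases \cite{Neubert},
\begin{equation}
(v+v_1)^\mu\,,\qquad(1+w)\epsilon^{*\mu}-(\epsilon^*\cdot v)v_1^\mu+i\epsilon^{\mu\nu\alpha\beta}\epsilon^*_\nu v_{1\alpha}v_\beta\,.
\end{equation}
We contract them with $v_2$ for the $\bar D_s$, or with the polarization vector for the $\bar D_s^*$, and use $v_1\cdot v_2=2w^2-1$. Apart from a common factor, the moduli of the amplitudes are
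\begin{eqnarray}
&&A_{DD_s}=A_0=(w+1)(2w-1)\,,\qquad A_\parallel=\sqrt2\,(w+1)\,,\nonumber\\
&&A_{DD_s^*}=A_{D^*D_s}=(2w+1)\sqrt{w^2-1}\,,\qquad A_\perp=\sqrt{2(w^2-1)}\,,
\end{eqnarray}
where $0,\parallel,\perp$ refer to $D^*\bar D_s^*$. The squares add up to $8w(w+1)(2w^2-1)$. The fractions of the ground-state pairs in the four sectors are therefore
\begin{eqnarray}
&&R_{++}=\frac{(w+1)(2w^2-2w+1)}{2w(2w^2-1)}\,,\qquad R_{--}=\frac{(w-1)(2w+1)^2}{4w(2w^2-1)}\,,\nonumber\\
&&R_{-+}=\frac{w-1}{4w(2w^2-1)}<\frac1{40}\,,\qquad R_{+-}=0\,.\label{R}
\end{eqnarray}
The inequality holds for all $w\ge1$. It is equivalent to $2w^3-11w+10>0$, and the minimum of this cubic is $10-\frac{22}{3}\sqrt{11/6}>0$. The strong $S$-matrix is unitary within each sector, so rescattering cannot change the fractions.

Finally, we determine how far the main rule extends to excited mesons. For $a=b$, Eq.(\ref{pair}) gives $\mathcal G=+1$. For $a\ne b$, each allowed $L$ gives one combination of $a\tilde b$ and $b\tilde a$ with each sign of $\mathcal G$. Both parities occur if both spins are nonzero; otherwise $L=j_a+j_b$ is the only value. Thus {\it the pairs $a\tilde b$, $b\tilde a$ contain no $0^{+-}$ state if and only if}
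\begin{equation}
a=b\,,\qquad\mbox{\it or}\qquad j_aj_b=0\ \mbox{\it\ and }\ P_aP_b(-1)^{j_a+j_b}=-1\,.\label{iff}
\end{equation}
So $D\bar D_{s0}^*$ and $D\bar D_{s2}^*$ also decouple from $\chi_{c0}\bar K^*$. The pairs $D\bar D_{s1}(2460)$ and $D^*\bar D_{s0}^*(2317)$, with thresholds near $4.33\,\rm GeV$, are allowed.

\section{Numerical results and discussions}

We estimate the $SU(3)$ breaking in $\bar B\to\chi_{c0}\bar K^*$ with the one-meson-exchange model of Ref.\cite{Wang}. Unlike Eq.(\ref{rule1}), the numbers below depend on the model.

In each diagram, a meson of mass $m_2$ emits the $\bar K^*$. The exchanged meson, of mass $m_1$, then annihilates with the other meson of mass $m_1$ into the $\chi_{c0}$. We write $V$ for the $\bar K^*$ and take the momenta
\begin{equation}
p_1=(E_1,-p\vec n)\,,\quad p_2=(E_2,p\vec n)\,,\quad p_\chi=(E_\chi,-k\vec e_z)\,,\quad p_V=(E_V,k\vec e_z)\,,
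\end{equation}
with $z=\vec n\cdot\vec e_z$, $\epsilon_V=(k,E_V\vec e_z)/M_V$ and $l=p_V-p_2$. The propagator denominator and the monopole form-factor are
\begin{eqnarray}
y&=&m_1^2-l^2=m_1^2-m_2^2-M_V^2+2E_2E_V-2pkz\,,\nonumber\\
\mathcal F&=&\frac{\kappa}{\kappa+y}\,,\qquad\kappa=(m_1+\alpha\Lambda_{\rm QCD})^2-m_1^2\,.
\end{eqnarray}
Up to phases, the diagrams for $D\bar D_s$ and $D^*\bar D_s^*$ are $g_\chi N_P\mathcal F^2/y$ and $g_\chi^*N\mathcal F^2/y$, where \cite{Wang}
\begin{eqnarray}
N_P&=&2g\,p_2\cdot\epsilon_V=2g\,(E_2k-E_Vpz)/M_V\,,\nonumber\\
N&=&N_P\,\epsilon_2\cdot\eta+4f\left[(p_V\cdot\epsilon_2)(\epsilon_V\cdot\eta)-(p_V\cdot\eta)(\epsilon_V\cdot\epsilon_2)\right]\,.\label{N}
\end{eqnarray}
Here $\eta=\epsilon_1-l\,(l\cdot\epsilon_1)/m_1^2$, $g=g_{DDV}=g_{D^*D^*V}$ and $f=f_{D^*D^*V}$. The $g_\chi$ and $g_\chi^*$ are the moduli of the $\chi_{c0}DD$ and $\chi_{c0}D^*D^*$ couplings.

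The square bracket in Eq.(\ref{N}) equals $M_V(\epsilon_2^z\eta^0-\epsilon_2^0\eta^z)$. For the longitudinal state, we insert $\epsilon_1=(p,-E_1\vec n)/m_1$ and $\epsilon_2=(p,E_2\vec n)/m_2$. For the parallel state, we sum over the two transverse directions $\epsilon_2=-\epsilon_1$ with the weight $1/\sqrt2$. With $r=(E_\chi p-E_1kz)/m_1^2$, this gives
\begin{eqnarray}
m_1m_2N_0&=&N_P\left[p^2+E_1E_2+r(E_Vp-E_2kz)\right]\nonumber\\
&&+4fM_V\left\{M_Bpz+r\left[(E_2E_V-m_2^2)z-pk\right]\right\}\,,\nonumber\\
\sqrt2N_\parallel&=&2N_P+\frac{k(1-z^2)}{m_1^2}\left[kN_P+4fM_V(E_2-E_V)\right]\,.
\end{eqnarray}
The other three ground states are excluded by parity. Either meson can emit the $\bar K^*$, and the two diagrams have opposite signs, as Eq.(\ref{odd}) requires. The $J=0$ amplitudes are then
\begin{equation}
\tau_n=g_\chi^{(*)}\left[I_n(m_1,m_2)-I_n(m_2,m_1)\right]\,,\qquad I_n=\frac12\int_{-1}^1dz\,\frac{N_n\mathcal F^2}{y}\,.
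\end{equation}

We take $M_B=5.28\,\rm GeV$, $M_{\chi_{c0}}=3.415\,\rm GeV$ and $M_V=0.896\,\rm GeV$. Following Ref.\cite{Wang}, we use $M_D=1.87\,\rm GeV$, $M_{D_s}=1.97\,\rm GeV$, $M_{D^*}=2.010\,\rm GeV$, $M_{D_s^*}=2.112\,\rm GeV$ and $\Lambda_{\rm QCD}=0.225\,\rm GeV$. The couplings are kept $SU(3)$ symmetric. The parameters of Ref.\cite{CCS} give $g=3.69$ and $f=4.62$, and those of Ref.\cite{CDP2} give $g_\chi=25.0\,\rm GeV$ and $g_\chi^*=9.0\,\rm GeV$. We choose $\alpha=2$ as a benchmark.

In Table 2, the integrals are evaluated by the three-point Gauss rule, which can be followed by hand. As a check on its accuracy, partial fractions give
\begin{equation}
I_P=\frac{g}{4pk^2M_V}\Big[c\left(\mathcal F+\ln(1-\mathcal F)\right)-E_V\kappa\mathcal F\Big]_{z=1}^{z=-1}\,,
\end{equation}
where $c=(m_2^2-m_1^2)\,p_\chi\cdot p_V/M_B-M_V^2E_\chi$. The difference of the two diagrams is $0.0370\,\rm GeV^{-1}$ from this formula and $0.0371\,\rm GeV^{-1}$ from the table.

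\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|}\hline
$n$&exchange&$z=-\sqrt{3/5}$&$z=0$&$z=\sqrt{3/5}$&$I_n$\\\hline
$P$&$D$&0.0893&0.1623&0.3401&0.1914\\
&$D_s$&0.0838&0.1421&0.2443&0.1543\\\hline
$0$&$D^*$&0.433&0.506&1.330&0.714\\
&$D_s^*$&0.369&0.424&1.019&0.574\\\hline
$\parallel$&$D^*$&0.166&0.339&0.593&0.362\\
&$D_s^*$&0.151&0.283&0.419&0.284\\\hline
\end{tabular}
\caption{The integrands $N_n\mathcal F^2/y$ and their averages with the weights $\frac5{18},\frac8{18},\frac5{18}$, in units of $\rm GeV^{-1}$.}
\end{table}

About $20\%$ of a single diagram survives in each channel, although the meson masses differ by only $5\%$. We find $\tau_P\approx0.93$ and $(\tau_0^2+\tau_\parallel^2)^{1/2}\approx1.44$.

For weak amplitudes $A_n$ normalized by $\Gamma_n=p_n|A_n|^2/(8\pi M_B^2)$, each state contributes $p_n|\tau_nA_n|/(8\pi M_B)$ in modulus to the absorptive part. Let $Br_{\rm abs}$ be the branching fraction from the absorptive part alone. For any phases and any $D^*\bar D_s^*$ polarization, the Cauchy-Schwarz inequality gives
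\begin{equation}
\sqrt{Br_{\rm abs}}\le\frac{\sqrt k}{8\pi M_B}\left[\sqrt{p_{DD_s}\tau_P^2\,Br(D\bar D_s)}+\sqrt{p_{D^*D_s^*}(\tau_0^2+\tau_\parallel^2)\,Br(D^*\bar D_s^*)}\right]\,.
\end{equation}
The momenta are $k=1.34\,\rm GeV$, $p_{DD_s}=1.81\,\rm GeV$ and $p_{D^*D_s^*}=1.65\,\rm GeV$. With $Br(D\bar D_s)\approx0.8\%$ and $Br(D^*\bar D_s^*)\approx1.77\%$ \cite{PDG}, the two terms are $0.97\times10^{-3}$ and $2.15\times10^{-3}$, so
\begin{equation}
Br_{\rm abs}(B^0\to\chi_{c0}K^{*0})\lesssim1.0\times10^{-5}\qquad(\alpha=2)\,.
\end{equation}
This is $6\%$ of the measured value. The coupling $g_\chi^*$ in Ref.\cite{Wang} is three times the spin-symmetric one used here, and raises the limit to $5.5\times10^{-5}$. These numbers are sensitive to $\alpha$, and omit the dispersive part and the $SU(3)$ breaking in the couplings. They do not exclude a sizable contribution at the physical masses.

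We can now settle the role of heavy quark spin symmetry. It is not necessary for the zero, as it was not used in deriving Eq.(\ref{rule1}). It is not sufficient either. The amplitude $\tau_P$ comes from spin-symmetric vertices and does not involve the hyperfine splitting, yet it is nonzero.

Even $SU(3)$ and spin symmetry together do not remove the excited states allowed by Eq.(\ref{iff}). Consider a lagrangian with both symmetries and just two interactions. One is the coupling of the $P$-wave charmonia to the ground-state doublets \cite{CDP2}. The other is the non-derivative coupling of the doublets $(0^-,1^-)$ and $(0^+,1^+)$ to the light vector mesons \cite{HQEFT}, which contains the $D_{s1}DK^*$ vertex $g_A\,\epsilon_A\cdot\epsilon_V$, with $A=D_{s1}$. The only tree diagram for $D\bar D_{s1}\to\chi_{c0}\bar K^*$ is $D$ exchange. Using $\epsilon_A\cdot\epsilon_V=(pk-E_AE_Vz)/(M_AM_V)$, we obtain
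\begin{equation}
\tau_A=\frac{g_Ag_\chi}{2pkM_AM_V}\left[pk\,Q_0(x)-E_AE_V\,Q_1(x)\right]\,,\qquad x=\frac{y|_{z=0}}{2pk}\,,
\end{equation}
where $Q_0=\frac12\ln\frac{x+1}{x-1}$ and $Q_1=xQ_0-1$. For degenerate flavor multiplets with $M_A=2.46\,\rm GeV$ and the above $M_D$ and $M_V$, we have $x=1.47$, and the square bracket is $0.65\,{\rm GeV^2}\ne0$. The partner state $D_1\bar D_s$ is produced with a different decay constant and Isgur-Wise function, so neither symmetry forces the two contributions to cancel.

The rules also bear on earlier calculations. The amplitudes for $B\to h_cK$ in Ref.\cite{CDP2} and for $B\to\psi_2(3823)K$ in Ref.\cite{Xu} use only ground-state pairs. By Eq.(\ref{rule1}), they must vanish when the strange and non-strange masses and couplings are set equal, so such contributions are entirely $SU(3)$ breaking effects. We have not recomputed these amplitudes. However, Ref.\cite{Xu} fixes the cutoff from $\psi_2K$ and then predicts $\eta_{c2}K$ and $\psi_3K$, which have no such zero, and this calibration should be re-examined.

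For $w\approx1.3$, Eq.(\ref{R}) gives $R_{++}=0.66$, $R_{--}=0.31$ and $R_{-+}=0.024$. Among the $S$-wave and $P$-wave charmonia, the modes allowed by factorization, $\eta_cK$, $J/\psi K$ and $\chi_{c1}K$, lie in the two large sectors. The forbidden modes $\chi_{c0}K$, $\chi_{c2}K$ and $h_cK$ lie in the other two. So in the symmetry limit, more than $97.5\%$ of the ground-state pairs cannot reach the modes for which the mechanism was proposed. The equality $A_{DD_s^*}=A_{D^*D_s}$ behind the second rule agrees with the measured branching fractions $(7.4\pm1.6)\times10^{-3}$ and $(8.0\pm1.1)\times10^{-3}$ \cite{PDG}.

The $B_s$ decays provide a test that does not depend on the cutoff or the couplings. If ground-state rescattering is the dominant source of $B^0\to\chi_{c0}K^{*0}$, then $B_s\to\chi_{c0}\phi$ must be much rarer, because that source is absent there. A mechanism insensitive to the spectator flavor would instead give a branching fraction of order $10^{-4}$. Similarly, ground-state rescattering feeds only the perpendicular amplitude of $B_s\to\chi_{c2}\phi$, so any longitudinal or parallel component measures the other mechanisms directly.

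\section{Conclusion}

In this article, we have shown that ground-state charmed meson pairs cannot carry $J^{P\mathcal G}=0^{+-}$. Their rescattering into $\chi_{c0}K^*$, $h_cK$, $\psi_2K$ and the other boxed states of Table 1 therefore vanishes to all orders in the $SU(3)$ limit. In $B_s\to\chi_{c0}\phi$ it vanishes at the physical masses. With factorized heavy quark vertices, less than $1/40$ of these pairs can reach $\chi_{c0}K$ or $\chi_{c2}K$ in the $SU(3)$ limit. We do not predict the measured $B\to\chi_{c0}K^*$ rate. It must come from $SU(3)$ breaking, from other intermediate states such as $D\bar D_{s1}$, or from direct production, and a measurement of $B_s\to\chi_{c0}\phi$ would test the first possibility.

\end{document}
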